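\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{construction}{Construction}

\title{Equitable 2-partitions of Johnson graphs with the second and subsequent eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We finish the classification of equitable $2$-partitions of the Johnson graphs $J(n,w)$, $w\geq 4$, $n\geq 2w$, with the eigenvalue $\lambda_2$. Besides the four known series there are exactly four partitions, all in $J(8,4)$. We also prove that for large $w$ and all $n\geq 2w$ there are no equitable $2$-partitions with an eigenvalue $\lambda_i$, $3\leq i\leq(2/3-o(1))w$. For $n\geq 4w$ this range extends to $i\leq(1-o(1))w$, which is asymptotically best possible.
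\end{abstract}

\section{Introduction}

A partition $(C_1,C_2)$ of the vertices of a regular graph into two nonempty {\it cells} is {\it equitable} if, for some numbers $b$ and $c$, each vertex of $C_1$ has $b$ neighbours in $C_2$ and each vertex of $C_2$ has $c$ neighbours in $C_1$. Such partitions are also called perfect $2$-colorings, and their cells are the completely regular codes of covering radius $1$. The degree minus $b+c$ is an eigenvalue of the graph, called the eigenvalue of the partition.

The Johnson graph $J(n,w)$ is defined on the binary vectors of length $n$ and weight $w$, with edges joining vectors that differ in two positions. For $n\geq 2w$ its eigenvalues are $\lambda_i(n,w)=(w-i)(n-w-i)-i$, $0\leq i\leq w$. The cells of a partition with the eigenvalue $\lambda_i$ are designs of strength $i-1$.

Meyerowitz \cite{Mey} showed that for $w\geq 2$ a partition with $\lambda_1$ separates the vertices by the value of one coordinate. For $\lambda_2$ and $w=3$ the classification is known for $n>10$ \cite{GG,EGGV}. For $\lambda_2$ and $w\geq4$, Vorob'ev \cite{V} proved that $n=2w$, determined the possible pairs $(b,c)$, and showed that there are exactly four partitions when $w\geq 7$. This left $J(8,4)$, $J(10,5)$ and $J(12,6)$ unclassified. The parameters for $J(8,4)$ were listed earlier in \cite{AM}, and a further partition of this graph was found by De Beule, D'haeseleer, Ihringer and Mannaert \cite{DDIM}.

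For $i\geq 3$ there are constructions and necessary conditions, see \cite{AM,Mog07,Mog09,Mog22}. Recently Etzion, Zhang and Zhong \cite{EZZ} proved Delsarte's conjecture on perfect codes, which includes the case $c=1$, $b=w(n-w)$. Like theirs, our proof combines divisibility with the distribution of primes, but we use different divisibility conditions and allow arbitrary $b$ and $c$. We know of no earlier result that excludes an eigenvalue $\lambda_i$, $i\geq 3$, for all large $w$.

In this paper we settle the case of $\lambda_2$ for all $w\geq 4$ and then treat the subsequent eigenvalues. The outcome is that, for every $\varepsilon>0$, the partitions of Meyerowitz and the four series of \cite{V} account for all but finitely many equitable $2$-partitions with $w\geq(3/2+\varepsilon)i$.

Section 2 contains notation and basic facts. In Section 3 we obtain two divisibility conditions on the product $bc$. Section 4 gives the classification for $\lambda_2$. In Section 5 we show that a fixed $i\geq 3$ occurs in only finitely many graphs with $w\geq i+3$. Section 6 deals with large $i$ and collects the results.

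\section{Preliminaries}

We identify vertices with their supports. Unless stated otherwise, $n\geq 2w$. Put
$$u=n-w,\qquad (z)_k=z(z-1)\cdots(z-k+1),\qquad x_S=\prod_{j\in S}x_j .$$
Two partitions are {\it equivalent} if they differ by a permutation of coordinates and possibly a swap of the cells.

Let $L$ be the Laplacian, so $Lf(x)=\sum_{j<k}\bigl(f(x)-f(x^{(jk)})\bigr)$, where $x^{(jk)}$ is $x$ with the coordinates $j$ and $k$ exchanged. On the $\lambda_j$-eigenspace $L$ acts as $\theta_j=j(n+1-j)$. Evaluating both sides at a vertex shows that
\begin{equation}\label{E:mon}
Lx_S=\theta_{|S|}\,x_S-(w-|S|+1)\sum_{j\in S}x_{S\setminus\{j\}} .
\end{equation}

For a partition with the eigenvalue $\lambda_i$ we always write $f=\chi_{C_1}$, $N=n+1-i$ and $\theta=\theta_i=iN$. Then
\begin{equation}\label{E:eq}
Lf=\theta f-c,\qquad b+c=\theta,\qquad |C_1|=\frac c\theta\binom nw .
\end{equation}
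Conversely, a nonconstant $\{0,1\}$-valued function for which $Lf-\theta_if$ is constant defines such a partition. Note that $bc\leq\theta^2/4\leq i^2n^2\leq n^4$.

The {\it partial difference} of a function $g$ on $J(n,w)$ is the function $g_{jk}(y)=g(y\cup\{j\})-g(y\cup\{k\})$ on $J(n-2,w-1)$.

\begin{lemma}[\cite{VMV}]\label{L:diff}
For $i\geq1$, every partial difference of a $\lambda_i(n,w)$-eigenfunction is either zero or a $\lambda_{i-1}(n-2,w-1)$-eigenfunction.
\end{lemma}

Thus the $i$-fold differences of $f$, taken along disjoint pairs of coordinates, are integer constants. The next fact is standard in substance (cf.\ \cite{Wil}), and we include a proof.

\begin{lemma}\label{L:int}
The function $f$ is the restriction to $J(n,w)$ of a multilinear polynomial of degree at most $i$ with integer coefficients.
\end{lemma}
\begin{proof}
We show by induction on $n$, for all $0\leq w\leq n$, that an integer-valued function $g$ whose $(d+1)$-fold differences vanish is given by an integer polynomial of degree at most $d$. If $d=0$, then $g$ is constant. If $w\leq d$, use $\sum_Sg(S)x_S$, and if $u\leq d$, do the same in the variables $1-x_j$.

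Otherwise, let $P$ represent $g$ on the vertices with $x_n=0$, and let $g'$ be the restriction of $g-P$ to the vertices with $x_n=1$. Consider a $d$-fold difference of $g'$ at some point. This point has $u-d\geq 1$ zeros; let $j$ be one of them. Since $g-P$ vanishes when $x_n=0$, the value in question is a $(d+1)$-fold difference of $g-P$ with the additional pair $(n,j)$, so it is zero. Hence $g'$ is given by an integer polynomial $Q$ of degree at most $d-1$, and $g=P+x_nQ$.
\end{proof}

\section{Divisibility conditions}

Throughout this section we consider an equitable $2$-partition of $J(n,w)$ with the eigenvalue $\lambda_i$. The first condition is obtained by iterating the count of edges between the cells used in \cite{V}.

\begin{proposition}\label{P:norm}
The number $(w)_i\,(u)_i$ divides $bc\,(N)_i\,(n)_{2i}$.
\end{proposition}
\begin{proof}
Write $\|g\|^2=\sum_xg(x)^2$. Every function $g$ satisfies
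\begin{equation}\label{E:edges}
\sum_{j<k}\|g_{jk}\|^2=\langle g,Lg\rangle ,
\end{equation}
since both sides are the sum of $(g(x)-g(y))^2$ over all edges $xy$. The function $h=f-c/\theta$ is an eigenfunction with $\|h\|^2=\binom nw bc/\theta^2$. By Lemma \ref{L:diff}, the Laplacian acts on its $s$-fold differences as $(i-s)(N-s)$.

Apply (\ref{E:edges}) $i$ times and divide by $i!$ to forget the order of the pairs. We obtain
$$\binom{n-2i}{w-i}\sum_M d_M^2=(N)_i\binom nw\frac{bc}{\theta^2},$$
where $M$ runs over the sets of $i$ disjoint pairs and the integer $d_M$ is the constant value of the corresponding $i$-fold difference. It remains to note that $\binom nw/\binom{n-2i}{w-i}=(n)_{2i}/((w)_i(u)_i)$.
\end{proof}

For the second condition we transfer the partition, modulo a prime power, to a Johnson graph of smaller weight.

\begin{proposition}\label{P:transfer}
Let $w\geq 2i$ and $0\leq k<i$, and let $p>2i$ be a prime. If $p^e$ divides $w-k$ or $u-k$, then $p^e$ divides $bc\,(N-1)_k$.
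\end{proposition}
\begin{proof}
Complementation identifies $J(n,w)$ with $J(n,u)$, and we shall use only that $w,u\geq 2i$. So we may assume that $e\geq1$ and $p^e$ divides $s=w-k$. All congruences are modulo $p^e$.

We claim that an integer multilinear polynomial $P$ of degree at most $2i$ which vanishes on $J(n,w)$ satisfies $P(z)\equiv 0$ for every $z$ of weight $k$. Since $u\geq 2i$, there is a set $B$ of size $s+2i$ disjoint from $z$. Sum $P(z\cup y)=0$ over all $s$-subsets $y$ of $B$. A monomial $x_S$ contributes only if $S\subseteq z\cup B$, and then it contributes $\binom{s+2i-j}{2i}$, where $j=|S\cap B|$. As $p>2i$, this number is congruent to $1$ for $j=0$ and to $0$ for $1\leq j\leq 2i$. The claim follows.

Let $T$ be the polynomial from Lemma \ref{L:int}. The formula defining $L$ turns $T$ into an integer polynomial $LT$ of degree at most $i$, and $L$ commutes with restriction to any weight. Apply the claim to $LT-\theta T+c$ and to the multilinear reduction of $T^2-T$. On $J(n,k)$ the function $g=LT$ then satisfies $g\equiv\theta T-c$, and each value of $T$ is congruent to $0$ or $1$. Hence each value of $g$ is congruent to $-c$ or $b$, and $Lg\equiv\theta g$.

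On $J(n,k)$ the operator $L$ is diagonalizable with eigenvalues $0,\theta_1,\dots,\theta_k$, so $\prod_{j=1}^k(L-\theta_j)g=0$. Therefore $g\prod_{j=1}^k(\theta-\theta_j)\equiv 0$. Finally, $\theta-\theta_j=(i-j)(N-j)$, and $p$ does not divide $i-j$.
\end{proof}

\section{The second eigenvalue}

Let $n=2w$ and $y_j=2x_j-1$, so that $\sum_jy_j=0$. From (\ref{E:mon}) we get $L(y_jy_k)=\theta_2y_jy_k+2$. Consequently, every nonconstant $\{0,1\}$-valued function of the form
\begin{equation}\label{E:quad}
f=\kappa+\frac14\sum_{j<k}m_{jk}\,y_jy_k
\end{equation}
defines an equitable partition with the eigenvalue $\lambda_2$ and $c=(4w-2)\kappa-\frac12\sum_{j<k}m_{jk}$. We put $m_{kj}=m_{jk}$. We write $[\,\cdot\,]$ for the indicator of a condition, and
$$E_{jkl}=[x_j=x_k=x_l]=\tfrac14(1+y_jy_k+y_jy_l+y_ky_l).$$

\begin{construction}[see \cite{V}]\label{C:series}
For $w\geq 4$, the following functions define equitable partitions of $J(2w,w)$:
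\begin{align*}
F_1&=E_{123}, &(b,c)&=(3w,w-2),\\
F_2&=[x_1=x_2\neq x_3]=\tfrac14(1+y_1y_2-y_1y_3-y_2y_3), &(b,c)&=(3w-2,w),\\
F_3&=[x_1=x_2]=\tfrac12(1+y_1y_2), &(b,c)&=(2w,2w-2),\\
F_4&=\tfrac14(2+y_1y_2+y_2y_3+y_3y_4-y_4y_1), &(b,c)&=(2w,2w-2).
\end{align*}
\end{construction}

Here $F_4=1$ exactly when the sequence $x_1,x_2,x_3,x_4$ is monotone. Up to equivalence, these are Constructions 4, 1, 2 and 3 of \cite{V}, respectively.

\begin{construction}\label{C:spor}
The following functions define equitable partitions of $J(8,4)$:
\begin{align*}
F_5&=E_{123}+E_{145}, &(b,c)&=(10,4),\\
F_6&=E_{123}+E_{145}+E_{167}, &(b,c)&=(8,6),\\
F_7&=E_{123}+E_{145}+E_{246}, &(b,c)&=(8,6),\\
F_8&=\tfrac14(1-y_1y_2-y_2y_3-y_3y_4-y_4y_5-y_5y_1), &(b,c)&=(8,6).
\end{align*}
\end{construction}

These functions are $\{0,1\}$-valued because a vertex of $J(8,4)$ never has five equal coordinates. The partition $F_8$ is equivalent to the one in \cite{DDIM}.

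Call $j$ and $k$ {\it twins} if $f_{jk}=0$. By (\ref{E:pd}) below, this means that $m_{jl}-m_{kl}$ is the same for all $l\neq j,k$. The twin classes of $F_1,\dots,F_8$ have the sizes
\begin{gather*}
\{3,2w-3\},\quad\{1,2,2w-3\},\quad\{2,2w-2\},\quad\{1,1,1,1,2w-4\},\\
\{1,2,2,3\},\quad\{2,2,2,2\},\quad\{1,1,1,1,1,1,2\},\quad\{1,1,1,1,1,3\},
\end{gather*}
so these partitions are pairwise inequivalent.

\begin{theorem}\label{T:second}
Let $w\geq 4$ and $n\geq 2w$. If $J(n,w)$ has an equitable $2$-partition with the eigenvalue $\lambda_2$, then $n=2w$. The partition is equivalent to one from Construction \ref{C:series} or, for $w=4$, to one from Construction \ref{C:spor}.
\end{theorem}
\begin{proof}
The equality $n=2w$ is \cite[Theorem 2]{V}. It is well known that complementary vertices then lie in the same cell \cite[Lemma 3]{V}. Average the polynomial from Lemma \ref{L:int} over $y$ and $-y$. This gives a representation (\ref{E:quad}) with integers $m_{jk}$. Since $\sum_jy_j=0$, replacing every $m_{jk}$ by $m_{jk}-t_j-t_k$ changes only $\kappa$. We call this replacement a {\it shift}.

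We first describe the partial differences, as in \cite[Theorem 1]{V}. Let $t_{jk}$ be an integer median of the numbers $m_{jl}-m_{kl}$, $l\neq j,k$, and put $\gamma^{jk}_l=m_{jl}-m_{kl}-t_{jk}$. Then
\begin{equation}\label{E:pd}
f_{jk}=\frac12\sum_{l\neq j,k}(m_{jl}-m_{kl})y_l=\frac12\sum_{l\neq j,k}\gamma^{jk}_ly_l .
\end{equation}
The maximum of this function is $\frac12\sum_l|\gamma^{jk}_l|$, so $\sum_l|\gamma^{jk}_l|\in\{0,2\}$. In particular, $t_{jk}$ is the value of all but at most two of the $2w-2\geq 6$ differences, and $t_{kj}=-t_{jk}$.

A nonzero $f_{jk}$ is therefore $\frac12(y_l-y_r)$, $\pm\frac12(y_l+y_r)$ or $\pm y_l$. Then $\|f_{jk}\|^2$ equals $2\binom{2w-4}{w-2}$, $2\binom{2w-4}{w-3}$ or $\binom{2w-2}{w-1}$, respectively, and the second number is the smallest. By (\ref{E:edges}),
\begin{equation}\label{E:count}
\sum_{j<k}\|f_{jk}\|^2=\frac{bc}{\theta}\binom{2w}w\leq\frac{2w-1}2\binom{2w}w .
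\end{equation}

\medskip\noindent{\it Case $w\geq 5$.}
For distinct $j,k,r$ and each of the $n-3\geq 7$ other coordinates $l$ we have
$$t_{jk}+t_{kr}+t_{rj}=-(\gamma^{jk}_l+\gamma^{kr}_l+\gamma^{rj}_l).$$
The right side is nonzero for at most six values of $l$, so the left side is zero. Thus $t_{jk}=t_j-t_k$ for some integers $t_j$, and after a shift
\begin{equation}\label{E:rows}
\sum_{l\neq j,k}|m_{jl}-m_{kl}|\in\{0,2\}\quad\text{for all }j\neq k .
\end{equation}

Let $K$ be the number of pairs that are not twins. By (\ref{E:count}),
$$K\leq\frac{(2w-1)^2(2w-3)}{w(w-2)}<2w(w-1).$$
The last inequality is equivalent to $2w^2(w-3)(w-4)>14w-3$, which holds for $w\geq5$. Now sum (\ref{E:rows}) over all pairs. The total is $2K<n(n-2)$. A coordinate $l$ contributes at least $n-2$ to it unless all $m_{jl}$, $j\neq l$, are equal. So some row of $(m_{jk})$ is constant, and a shift with all $t_j$ equal makes this row zero while preserving (\ref{E:rows}).

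Comparing with the zero row, we see that $\sum_l|m_{jl}|\in\{0,2\}$ for every $j$. Hence the nonzero entries form a disjoint union of single edges of weight $\pm2$ and cycles with weights $\pm1$. By (\ref{E:rows}), any two nonadjacent vertices of this union have a common neighbour. So the union is one edge or one cycle of length $3$, $4$ or $5$.

An edge gives $F_3$. On a cycle, as $w\geq5$, the terms $m_{jk}y_jy_k$ can be any signs whose product is the product of the weights. For a $5$-cycle, and for a $4$-cycle with product $1$, the function $f$ would take three values. Swapping the cells negates all the weights. We are therefore left with a triangle having zero or two negative edges, or a $4$-cycle having one negative edge. These give $F_1$, $F_2$ and $F_4$.

\medskip\noindent{\it Case $w=4$.}
We first find a pair of twins. Put $s_j=\sum_lm_{jl}$. Then $\sum_l\gamma^{jk}_l=s_j-s_k-6t_{jk}$, and this number is $0$ or $\pm2$. If $s_j\equiv s_k\pmod 3$, it is $0$, so $f_{jk}$ is zero or has $\|f_{jk}\|^2=12$. Among eight integers at least seven pairs are congruent modulo $3$. Without twins, the left side of (\ref{E:count}) would be at least $7\cdot12+21\cdot8=252$, whereas the right side is $245$.

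So let $7$ and $8$ be twins. After a shift, $m_{7j}=m_{8j}=0$ for $j\leq 6$. Let $G$ be the graph on $\{1,\dots,6\}$ in which $jk$ is an edge if $f(\{j,k,7,8\})=1$. For a $3$-set $S$, let $e(S)$ be the number of edges of $G$ leaving $S$. We claim that for some constant $\kappa'$,
\begin{equation}\label{E:cut}
f(S\cup\{7\})=f(S\cup\{8\})=\kappa'-e(S)/2 .
\end{equation}
Indeed, (\ref{E:quad}) gives this formula with the $m$-weight of the cut in place of $e(S)$. It also gives $f(\{j,k,7,8\})=m_{jk}+r_j+r_k$ for suitable numbers $r_j$. The terms $r_j+r_k$ add $3\sum_jr_j$ to the weight of every such cut, which proves the claim.

Since complementary vertices have equal values, $G$ and $\kappa'$ determine $f$. By (\ref{E:cut}), either $e$ is constant and there are two choices of $\kappa'$, or $e$ takes two values differing by $2$ and $\kappa'$ is determined by $G$. Since $e(S)\equiv\sum_{j\in S}\deg j\pmod 2$, all degrees of $G$ have the same parity. Swapping the cells replaces $G$ by its complement, so we may assume that they are even.

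The table lists the $16$ such graphs. In each admissible row, the last column gives a function with twins $7,8$ whose graph is $G$; by the above, it coincides with $f$ up to relabelling. The function is checked by substituting the sets $\{j,k,7,8\}$. For instance, $E_{456}$ contributes the triangle $123$, and $E_{678}$ contributes the star with centre $6$.

\begin{center}\small
\begin{tabular}{llll}
\hline
degrees & $G$ & values of $e$ & $f$ and its class\\
\hline
$000000$ & empty & $0$ & $0$, or $[x_7\neq x_8]\sim F_3$\\
$222000$ & triangle & $0,2$ & $E_{456}\sim F_1$\\
$222200$ & $4$-cycle & $2,4$ & $1-E_{678}-E_{126}-E_{346}\sim F_6$\\
$222220$ & $5$-cycle & $2,4$ & $F_8$\\
$222222$ & $6$-cycle & $2,4,6$ & none\\
$222222$ & two disjoint triangles & $0,4$ & none\\
$422220$ & triangles $123$, $145$ & $2,4$ & $E_{456}+E_{236}\sim F_5$\\
$422222$ & cycles $123$, $1456$ & $2,4,6$ & none\\
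$442220$ & $K_{1,1,3}$ & $4,6$ & $1-E_{678}-E_{126}\sim F_5$\\
$442222$ & $K_{2,4}$ & $4,6$ & $[x_1\neq x_2]\sim F_3$\\
$442222$ & paths $23$, $253$, $263$, $2413$ & $4,6$ & $1-F_4$\\
$444222$ & triangles $124$, $235$, $136$ & $4,6$ & $E_{356}+E_{146}+E_{245}\sim F_7$\\
$444422$ & complement of a double star & $4,6,8$ & none\\
$444440$ & $K_5$ & $6$ & $[x_7=x_8\neq x_6]\sim F_2$,\\
 & & & or $1-E_{678}\sim F_1$\\
$444442$ & complement of $K_{1,3}\cup K_2$ & $6,8$ & $1-[x_1=x_2\neq x_6]\sim F_2$\\
$444444$ & $K_{2,2,2}$ & $6,8$ & $1-E_{127}-E_{347}-E_{567}\sim F_6$\\
\hline
\end{tabular}
\end{center}
Every nonconstant function in the table is equivalent to one of $F_1,\dots,F_8$.
\end{proof}

\section{A fixed eigenvalue $\lambda_i$, $i\geq 3$}

For $i\geq 3$ there is no analogue of Construction \ref{C:series}. We use the following result.

\begin{lemma}[Filmus and Ihringer \cite{FI}]\label{L:junta}
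For every $i$ there is $m$ such that, if $m\leq w\leq n-m$, then every $\{0,1\}$-valued function on $J(n,w)$ given by a polynomial of degree at most $i$ depends on at most $m$ coordinates.
\end{lemma}

\begin{theorem}\label{T:fixed}
For each $i\geq 3$, only finitely many graphs $J(n,w)$ with $n\geq 2w$ and $w\geq i+3$ have an equitable $2$-partition with the eigenvalue $\lambda_i$. For $i=3$ the same holds with $w\geq 5$.
\end{theorem}
\begin{proof}
{\it Step 1: $w$ is bounded.} Take $m$ from Lemma \ref{L:junta} and suppose that $w\geq m$. Then we may assume that $f$ depends only on $x_1,\dots,x_m$, and all $2^m$ values of these coordinates occur. So $f=\sum_{S\subseteq\{1,\dots,m\}}t_Sx_S$ with uniquely determined integers $t_S$. Swapping the cells if necessary, assume that $t_\emptyset=0$. Then $t_{\{j\}}\in\{0,1\}$ and $t_{\{j,k\}}\geq-2$. Comparing coefficients in (\ref{E:eq}) by means of (\ref{E:mon}), we obtain $c=w\sum_jt_{\{j\}}$ and
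\begin{equation}\label{E:rec}
(i-|S|)(N-|S|)\,t_S=-(w-|S|)\sum_{l\notin S}t_{S\cup\{l\}}\qquad(S\neq\emptyset).
\end{equation}

Put $\alpha=\frac{N-1}{w-1}$ and $\beta=\frac{N-2}{w-2}$, and note that $\alpha>1$. Since $c>0$, some $t_{\{j\}}$ equals $1$. Equation (\ref{E:rec}) for $S=\{j\}$ shows that $(i-1)\alpha$ is an integer, that $\alpha\leq 2m$, and that $t_{\{j,k\}}\in\{-1,-2\}$ for some $k$. For $S=\{j,k\}$ it shows that $2(i-2)\beta$ is an integer. The difference $\beta-\alpha=\frac{\alpha-1}{w-2}$ is positive, so
$$\frac1{2(i-1)(i-2)}\leq\beta-\alpha\leq\frac{2m}{w-2}.$$
Hence $w\leq 4mi^2+2$.

\medskip\noindent{\it Step 2: $n$ is bounded if $w\geq i+3$.} The factors of $(u)_i$ are the numbers $n-t$ with $w\leq t<w+i$. The product $Y=(N)_i(n)_{2i}$ consists of $3i$ factors $n-t'$ with $0\leq t'<2i$. Let $X$ be the product of the three smallest factors of $(u)_i$. They have $t\geq 2i$, so $\gcd(n-t,n-t')\leq t-t'<2w$ and $\gcd(X,Y)\leq(2w)^{9i}$. By Proposition \ref{P:norm},
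$$X\leq(2w)^{9i}\,bc\leq(2w)^{9i}\,i^2n^2 .$$
Since $X$ is cubic in $n$, this bounds $n$.

\medskip\noindent{\it Step 3: $n$ is bounded if $i=3$, $w=5$.} Here we use Ramsey's theorem in the manner of Filmus \cite{Fil}. The argument of Step 2, applied to two factors, gives $(n-6)(n-7)\leq10^{18}bc$. By (\ref{E:eq}), the density of each cell is bounded away from zero.

By Erd\H{o}s's theorem \cite{Erd}, a $5$-uniform hypergraph of fixed positive density on sufficiently many points contains a complete $5$-partite subhypergraph with parts of any prescribed size. So, for large $n$, there are ten large disjoint sets such that all transversals of the first five lie in $C_1$ and all transversals of the last five lie in $C_2$. By the product Ramsey theorem \cite{GRS}, we can shrink these sets to five elements each so that $f(x)$, for $x$ inside their union, depends only on the sizes $k_1,\dots,k_{10}$ of the intersections of $x$ with them.

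Average the polynomial from Lemma \ref{L:int} over the permutations of each of the ten sets. We see that $f$ is given there by a polynomial $F(k_1,\dots,k_{10})$ of degree at most $3$. Since $\sum_jk_j=5$, we may take $F$ to be a cubic form.

The values $v_0,\dots,v_5\in\{0,1\}$ of $F$ along an edge of this simplex satisfy
$$v_s+6v_{s+2}+v_{s+4}=4(v_{s+1}+v_{s+3}),\qquad s=0,1,$$
so they are all equal. After a possible swap of the cells, $F$ vanishes on all edges. Thus $F$ contains only monomials $\gamma k_jk_lk_r$ with distinct indices. Taking $(k_j,k_l,k_r)=(3,1,1)$ and $(2,2,1)$ gives $3\gamma,4\gamma\in\{0,1\}$, so $\gamma=0$. Hence $F=0$, although both cells are represented. This is a contradiction.
\end{proof}

The theorem fails for $w=i+1$, by a known construction (cf.\ \cite{Mog22}). Let $f=\sum_Bx_B$, where $B$ runs over the blocks of a Steiner system $S(i-1,i,n)$. An $(i+1)$-set contains at most one block, and (\ref{E:mon}) gives $Lf=\theta_if-i(i+1)$. Such systems exist for infinitely many $n$ \cite{Kee}. In particular, the bound $w\geq 5$ for $i=3$ is exact.

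\section{Eigenvalues $\lambda_i$ with large $i$}

We now need estimates that are uniform in $i$. Let $\pi(z)$ be the number of primes not exceeding $z$. We use the prime number theorem, and the classical fact that every prime power dividing $\binom za$ is at most $z$.

\begin{theorem}\label{T:large}
For every $\varepsilon>0$ there is $i_0$ with the following property. If $i\geq i_0$, $w\geq(1+\varepsilon)i$, $n\geq 2w$, and $J(n,w)$ has an equitable $2$-partition with the eigenvalue $\lambda_i$, then
$$w<(3/2+\varepsilon)i\quad\text{and}\quad n<(4+\varepsilon)i .$$
\end{theorem}
\begin{proof}
We may assume that $\varepsilon\leq1/2$. Throughout, $i$ is large and implied constants depend only on $\varepsilon$.

\medskip\noindent{\it Step 1: $w=O(i)$.} Assume that $w\geq 2i$ and put $a=\lfloor i/2\rfloor$. Let $W$ and $U$ be the largest divisors of $\binom wa$ and $\binom ua$ composed of primes greater than $2i$. Then
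$$W\geq\binom wa n^{-\pi(2i)},\qquad U\geq\binom ua n^{-\pi(2i)} .$$
A prime power dividing $W$ divides a single number $w-k$ with $0\leq k<a$. Likewise, a prime power dividing $U$ divides a single number $u-l$ with $0\leq l<a$.

Modulo $u-l$ we have $(N-1)_l\equiv(w-i+l)_l$, and the latter number divides $(w-i+a)_a$. By Proposition \ref{P:transfer}, $U$ divides $bc\,(w-i+a)_a$, so $U\leq n^4w^a$. Since $\binom ua\geq(u/a)^a\geq(n/w)^a$, we get $n^{a-\pi(2i)-4}\leq w^{2a}$. Hence $n\leq w^3$.

Next we show that $WU$ divides $(bc)^2\binom Na$. For a prime dividing only one of $W$ and $U$, the required divisibility follows directly from Proposition \ref{P:transfer}. Suppose that $p>2i$ divides both $w-k$ and $u-l$, where $k,l<a$. For $1\leq j<a$ we have
$$N-j\equiv k+l+1-i-j\pmod p,$$
and the right side lies strictly between $-2i$ and $0$. So $p$ divides neither $(N-1)_k$ nor $(N-1)_l$. By Proposition \ref{P:transfer}, the powers of $p$ in $W$ and in $U$ both divide $bc$, as required.

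It follows that
$$\binom wa\binom ua\leq n^{2\pi(2i)+8}\binom Na\leq w^{6\pi(2i)+24}\,4^a\binom ua .$$
Thus $(w/2i)^a\leq w^{6\pi(2i)+24}$. Taking logarithms gives
$$\log\frac{w}{2i}=O\Bigl(\frac{\log w}{\log i}\Bigr)=O(1)+O\Bigl(\frac{\log(w/i)}{\log i}\Bigr),$$
so $w=O(i)$.

\medskip\noindent{\it Step 2: $n=O(i)$.} Assume that $n\geq4i$ and put $r=\min(i,w-i)\geq\varepsilon i$. The $r$ smallest factors of $(u)_i$ have the product $(u-i+r)_r$, and each has the form $n-t$ with $2i\leq t<2w$. A prime $p>2w$ dividing one of them divides no $n-t'$ with $0\leq t'<2i$, so it does not divide $(N)_i(n)_{2i}$. By Proposition \ref{P:norm}, the part of $\binom{u-i+r}r$ composed of such primes divides $bc$. Since $u-i\geq n/4$, we obtain
$$\Bigl(\frac n{4i}\Bigr)^{\varepsilon i}\leq\binom{u-i+r}r\leq n^{\pi(2w)+4}.$$
By Step 1, $\pi(2w)=O(i/\log i)$. Taking logarithms as before gives $n=O(i)$.

\medskip\noindent{\it Step 3: an interval of primes dividing $bc$.} Suppose that $w\geq(3/2+\varepsilon)i$ or $n\geq(4+\varepsilon)i$. In both cases $n\geq(3+2\varepsilon)i$. Put $\delta=u-w$. All factors of $(n)_{2i}$ lie in $(n-2i,n]$, and all factors of $(N)_i$ lie in $(n-2i,N]$.
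\begin{enumerate}
\item Let $\delta\leq(1-\varepsilon)i$, and consider the interval
$$I=\bigl(N/2,\ \min(w,n-2i)\bigr].$$
Its length is $\frac12\min(i-\delta-1,\,n-3i-1)\geq(\varepsilon i-1)/2$. A prime $p\in I$ satisfies $u-i<p\leq w$, so $p^2$ divides $(w)_i(u)_i$. On the other hand, $p\leq n-2i$, $2p>N$ and $3p>n$. So $p$ does not divide $(N)_i$, and $p^2$ does not divide $(n)_{2i}$.

\item Let $\delta>(1-\varepsilon)i$. Since $n=2w+\delta$, either assumption now gives $n\geq(4+\varepsilon)i$. Consider the interval
$$I=\bigl(\max(u-i,n/2),\ \min(u,n-2i)\bigr].$$
Its length is $\min(i,\,w-i,\,\delta/2,\,n/2-2i)\geq\varepsilon i/2$. A prime $p\in I$ divides $(u)_i$. It does not divide $(N)_i(n)_{2i}$, because $p\leq n-2i$ and $2p>n$.
\end{enumerate}
In both cases Proposition \ref{P:norm} shows that every prime in $I$ divides $bc$. We have $I\subseteq(i,n]$ and $n=O(i)$, so by the prime number theorem $I$ contains at least five primes. Hence $i^5<bc\leq n^4=O(i^4)$, a contradiction.
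\end{proof}

\begin{corollary}\label{C:main}
Let $\varepsilon>0$, and consider the equitable $2$-partitions of the graphs $J(n,w)$, $n\geq 2w$, with eigenvalues $\lambda_i$.
\begin{enumerate}
\item All but finitely many of those with $w\geq(3/2+\varepsilon)i$ are equivalent to the partition by the value of $x_1$ or to a partition from Construction \ref{C:series}.
\item If $w$ is large enough in terms of $\varepsilon$, $n\geq 4w$ and $i\leq(1-\varepsilon)w$, then the partition is equivalent to the one by the value of $x_1$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $i=1$ use \cite{Mey}, and for $i=2$ use Theorem \ref{T:second}. In both parts Theorem \ref{T:large} excludes $i\geq i_0$; in the second part note that $w\geq(1+\varepsilon)i$ and $n\geq(4+\varepsilon)i$. The finitely many remaining values of $i$ are covered by Theorem \ref{T:fixed}. Indeed, $w>3i/2$ implies $w\geq 5$ for $i=3$ and $w\geq i+3$ for $i\geq 4$, and in the second part $w$ is large.
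\end{proof}

Neither statement holds with $\varepsilon=0$. The graphs $J(2m,3)$ have infinitely many partitions with the eigenvalue $\lambda_2$ \cite{AM,EGGV}. The Steiner systems considered in Section 5 give partitions with $i=w-1$ for every $w\geq 4$ and arbitrarily large $n$.

Three questions remain open. We have not determined the finitely many exceptions with $i\geq3$ in Corollary \ref{C:main}. Theorem \ref{T:fixed} does not cover $w=i+2$ for $i\geq 4$. Finally, we do not know whether $3/2$ in Theorem \ref{T:large} can be lowered to $1$, that is, whether $w=(1+o(1))i$ also holds in the range $n<(4+\varepsilon)i$.

\end{document}
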